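\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{On the Zero Set of Vector-Valued Minimizers\\ with a Potential of Kepler Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the zero set of maps $u\colon\Omega\subset\R^n\to\R^m$ which minimize
$\int\frac12|\nabla u|^2+\frac1\alpha|u|^{-\alpha}$, where $0<\alpha<m$.
Its codimension is at least $2$ if $m=2$ and at least $3$ if $m\geq3$.
When $m$ is large we find the exact least codimension for every $\alpha$.
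It is a step function of $\alpha$ with values $3,4,5,6,7$, equal to $5$ for
the Newtonian exponent $\alpha=1$. The same lower bounds hold for the two-phase
singular set of the vectorial Alt--Phillips problem with negative powers.

\medskip\noindent
\emph{MSC Subj. Class}: Primary 35J75; Secondary 35J50, 35R35, 49N60.
\end{abstract}

\section{Introduction}

A potential which is infinite at a point need not keep maps of finite energy
away from that point. One can still ask whether it keeps \emph{minimizers} away.
We study this question for the functional
\begin{equation}\label{eq:E}
\E(u;D)=\int_D\Big[\frac12|\nabla u|^2+W(u)\Big]dx,\qquad
W(z)=\frac1\alpha|z|^{-\alpha},
\end{equation}
defined on maps from a domain of $\R^n$ to $\R^m$. Outside its zero set a
minimizer solves
\begin{equation}\label{eq:EL}
\Delta u=-|u|^{-\alpha-2}u .
\end{equation}

For $n=1$ this is the Kepler problem, and the zeros are the collisions.
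Minimizers have none if $m\geq2$. This holds even for many bodies, as shown by
Marchal and Chenciner \cite{Ma,Ch} for $\alpha=1$ and by Ferrario and Terracini
\cite{FT} for all exponents (see \cite{AM,Me} for recent developments).
For $m=1$, equation \eqref{eq:EL} is the singular problem of \cite{CRT,LM},
where one looks for positive solutions. If $W(0)$ is set equal to $0$, one
obtains the Alt--Phillips functional with negative powers, studied in the scalar
case by De Silva and Savin \cite{DS}. Its formal limit for $\alpha\to0$ is the
Bernoulli problem. In the vectorial Bernoulli problem the \emph{two-phase
singular set}, made of the zeros at which $\{u=0\}$ has Lebesgue density zero,
can be a whole hypersurface \cite{MTV,DESV}.

We are not aware of any earlier result on the zeros of minimizers of
\eqref{eq:E} when both $n$ and $m$ are at least $2$. Finiteness of the energy and
the natural H\"older bound give only the codimension $2\alpha/(2+\alpha)<2$.
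In the opposite direction, topology forces zeros of codimension $m$. Thus the
problem is whether a minimizer uses the room available in the target in order to
avoid the origin. We show that it does so up to a critical dimension. Let
\begin{equation}\label{eq:nu}
\beta=\frac2{2+\alpha},\qquad
\nu(\alpha)=\min\Big\{j\geq3:\ \beta+\frac{j-2}2\geq\sqrt{j-1}\Big\}.
\end{equation}
Explicitly,
\[
\begin{array}{c|ccccc}
\alpha&\big(0,\frac{8\sqrt2-10}7\big]&\big(\frac{8\sqrt2-10}7,\sqrt3-1\big]&
(\sqrt3-1,2]&(2,2+2\sqrt5]&(2+2\sqrt5,\infty)\\[2pt]\hline
\nu(\alpha)&3&4&5&6&7
\end{array}
\]
Assume $\alpha<m$. The main result is theorem \ref{mt}: \emph{the zero set of a
minimizer has codimension at least $2$ if $m=2$, at least $3$ if $m\geq3$, and at
least $\nu(\alpha)$ if $m$ is not smaller than an explicit number $m(\alpha)$}.
The last bound also holds, with no largeness assumption on $m$, for minimizers
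with values in a proper linear subspace of $\R^m$. The bounds are optimal for
$m=2$, for $m=3$ and for $m\geq m(\alpha)$. For instance, if $\alpha=1$ and
$m\geq81$, then minimizers never vanish in dimension $n\leq4$, and they can
vanish in dimension $5$. We do not determine the optimal value in the remaining
range $4\leq m<m(\alpha)$.

The closest analogue is the regularity theory of minimizing harmonic maps into
spheres. If the sphere has large dimension, these maps are smooth for $n\leq6$
\cite{SU,LW,KS}, and they can be singular for $n=7$ \cite{JK}. This agrees with
the value of $\nu(\alpha)$ for large $\alpha$. For harmonic maps, however, the
coefficient of the equation is $|\nabla u|^2$, so that Bochner's formula and
Kato's inequality apply to it directly. In \eqref{eq:EL} there is no pointwise
relation between the coefficient $|u|^{-\alpha-2}$ and the gradient.

The proof uses averages of variations twice. First we displace a competitor and
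average over the displacement, which is Marchal's device \cite{Ma}. This gives
H\"older continuity and compactness, and reduces the problem to homogeneous
minimizers. Then we average the second variation over the directions of the
target. The resulting scalar inequality is tested on the derivatives of a map
which is homogeneous of degree \emph{one}, although the minimizer has degree
$\beta$. This choice gives the sharp constant in proposition \ref{propo:key}.

The sections are the following.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Introduction.
\item Preliminaries.
\item Averaging estimates.
\item H\"older estimates and compactness.
\item Blow-ups.
\item Variations of cones.
\item The main theorem.
\item Examples.
\end{enumerate}

\section{Preliminaries}

Throughout the paper $m\geq2$ and $0<\alpha<m$. The exponent $\beta\in(0,1)$ of
\eqref{eq:nu} satisfies $\alpha\beta=2-2\beta$, and $\beta>1/2$ if and only if
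$\alpha<2$. We treat two conventions for the value of $W$ at the origin:
\[
\text{(A)}\quad W(0)=+\infty;\qquad\qquad\text{(B)}\quad W(0)=0\ \text{ and }\ \alpha<2 .
\]
In both cases $W$ is lower semicontinuous. A statement holds for both
conventions unless one is specified. Constants $C$ may depend on $n,m,\alpha$.

\begin{defi}
Let $\Omega\subset\R^n$ be open. A map $u\in H^1_{loc}(\Omega;\R^m)$ is a
\emph{minimizer} if for every ball $B\Subset\Omega$ the energy $\E(u;B)$ is
finite and $\E(u;B)\leq\E(w;B)$ whenever $w-u\in H_0^1(B;\R^m)$.
\end{defi}

Minimizers are continuous (see \ref{propo:holder}). We write $Z(u)=\{u=0\}$, and
we let $Z_0(u)\subset Z(u)$ be the set of zeros at which $Z(u)$ has Lebesgue
density zero. Under (A) the set $Z(u)$ is Lebesgue null, so $Z_0(u)=Z(u)$. Under
(B), $Z_0(u)$ is the two-phase singular set.

The rescalings $u_{x,r}(y)=r^{-\beta}u(x+ry)$ of a minimizer are minimizers,
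because
\begin{equation}\label{eq:scale}
\E(u_{x,r};B_1)=r^{-\gamma}\,\E(u;B_r(x)),\qquad\gamma=n-2+2\beta .
\end{equation}

\section{Averaging estimates}

Harmonic extension and linear interpolation may produce maps of infinite
energy. In this section we correct such maps by a displacement, chosen by
averaging over a ball of $\R^m$. For paths this idea is due to Marchal
\cite{Ma}, and averages over balls are used in \cite{AM}. A related device for
maps into spheres is the projection of Hardt, Kinderlehrer and Lin \cite{HKL}.
Below $D$ is a bounded Lipschitz domain.

\begin{lemma}\label{lemma:av}
Let $v\in H^1(D;\R^m)$ and $0\leq\varrho\in H^1_0(D)$. There is $a\in\R^m$ with
$|a|\leq1$ such that
\[
\E(v+\varrho a;D)\leq\int_D\Big[\frac12|\nabla v|^2+\frac12|\nabla\varrho|^2
+C(|v|+\varrho)^{-\alpha}\Big].
\]
\end{lemma}
\begin{proof}
Let $z\in\R^m$ and $s\geq0$, not both zero. We claim that the mean of
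$|z+sa|^{-\alpha}$ over $|a|\leq1$ is at most $C(|z|+s)^{-\alpha}$. If
$|z|\geq2s$, then $|z+sa|\geq(|z|+s)/3$. If $|z|<2s$, then $s\geq(|z|+s)/3$ and
the mean is at most $Cs^{-\alpha}\int_{|y|<3}|y|^{-\alpha}dy$. This integral is
finite since $\alpha<m$, and the claim follows.

The mean of $|\nabla(v+\varrho a)|^2$ is at most
$|\nabla v|^2+|\nabla\varrho|^2$, because the mixed term is odd in $a$. By
Fubini's theorem the inequality holds on average, hence for some $a$.
\end{proof}

\begin{lemma}\label{lemma:glue}
Let $u,w\in H^1(D;\R^m)$ have finite energy. Let $\zeta\colon D\to[0,1]$ be a
Lipschitz function with $\min(\zeta,1-\zeta)|u-w|\in H^1_0(D)$. Under
{\rm(A)} there is a map with the same trace as $\zeta u+(1-\zeta)w$ and with
energy at most
\[
C\Big(\E(u;D)+\E(w;D)+\int_D|\nabla\zeta|^2|u-w|^2\Big).
\]
Under {\rm(B)} the same holds for $D=B_{R+\tau}\setminus\overline B_R$,
$\tau\leq1$, with the additional term $C_R\tau^{2\beta-1}$.
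\end{lemma}
\begin{proof}
We apply \ref{lemma:av} to $v=\zeta u+(1-\zeta)w$. Under (A) take
$\varrho=\min(\zeta,1-\zeta)|u-w|$. Where $\zeta\geq1/2$ we have
$\varrho=|u-v|$, hence $|v|+\varrho\geq|u|$. Elsewhere $|v|+\varrho\geq|w|$.
Moreover $|\nabla v|$ and $|\nabla\varrho|$ are bounded by
$|\nabla u|+|\nabla w|+|\nabla\zeta||u-w|$.

Under (B) take $\varrho=\operatorname{dist}(\cdot,\partial D)^\beta$. Since
$\beta>1/2$, we have $\varrho\in H^1_0(D)$ and
$\int_D(|\nabla\varrho|^2+\varrho^{-\alpha})\leq C_R\tau^{2\beta-1}$.
\end{proof}

\section{H\"older estimates and compactness}

We now compare a minimizer with a displaced harmonic map, and show that
minimality passes to the limit.

\begin{propo}\label{propo:holder}
Let $u$ be a minimizer in a neighborhood of $\overline B_1$ and let
$E=\E(u;B_1)$. Then, for $|x|\leq1/2$ and $r\leq1/2$,
\[
\E(u;B_r(x))\leq C(E+1)r^\gamma,\qquad
[u]_{C^{0,\beta}(\overline B_{1/2})}\leq C(E+1)^{1/2}.
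\]
Outside $Z(u)$ the map $u$ is smooth and solves \eqref{eq:EL}.
\end{propo}
\begin{proof}
We claim that for every $\delta>0$ there is $R\in[1/2,1]$ such that the
harmonic map $h\colon B_R\to\R^m$ with the same trace as $u$ satisfies
\begin{equation}\label{eq:comp}
\int_{B_R}\big[|\nabla(u-h)|^2+W(u)\big]\leq\delta E+C_\delta .
\end{equation}
For any $R$ and any $0\leq\varrho\in H_0^1(B_R)$, minimality and
\ref{lemma:av} give
\begin{equation}\label{eq:comp2}
\begin{split}
\int_{B_R}\Big[\frac12|\nabla(u-h)|^2+W(u)\Big]
&=\E(u;B_R)-\frac12\int_{B_R}|\nabla h|^2\\
&\leq\int_{B_R}\Big[\frac12|\nabla\varrho|^2+C(|h|+\varrho)^{-\alpha}\Big].
\end{split}
\end{equation}
Under (B) it is enough to take $R=1$ and $\varrho=(1-|x|)^\beta$.

Under (A) divide $B_1\setminus B_{1/2}$ into shells of equal width $\tau$. On
one of them, say $B_R\setminus B_{R-\tau}$, the integral of $W(u)$ is at most
$2\tau E$. Take $\varrho=\frac12|u-h|+R-|x|$. Then
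$\frac12|\nabla\varrho|^2\leq\frac14|\nabla(u-h)|^2+1$. Furthermore
$|h|+\varrho\geq|u|/2$ on the shell, and $\varrho\geq\tau$ on $B_{R-\tau}$.
So the right hand side of \eqref{eq:comp2} is at most
\[
\frac14\int_{B_R}|\nabla(u-h)|^2+C\tau E+C\tau^{-\alpha},
\]
and \eqref{eq:comp} follows by taking $\tau$ small.

The interior estimate for $h$ now gives, for $\theta\leq1/4$,
\[
\E(u;B_\theta)\leq(C\theta^n+\delta)E+C_\delta .
\]
Since $\gamma<n$, we can fix $\theta$ and then $\delta$ so that
$\theta^{-\gamma}\E(u;B_\theta)\leq E/2+C$. We apply this to the maps
$u_{x,\theta^i/2}$, $i\geq0$. By \eqref{eq:scale} we obtain the first estimate.
The second follows from Morrey's lemma. On the open set $\{u\neq0\}$ the
Euler--Lagrange equation holds, and elliptic regularity applies.
\end{proof}

\begin{propo}\label{propo:compact}
Let $u_i$ be minimizers in $\Omega$ with locally bounded energies, converging
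locally uniformly to $u$. Then $u$ is a minimizer.
\end{propo}
\begin{proof}
The convergence is also weak in $H^1_{loc}$. Hence, by Fatou's lemma, $\E$ is
lower semicontinuous along the sequence. We may assume that the energy densities
of the $u_i$ converge to a Radon measure $\sigma$. Let $w$ be a competitor for
$u$ in a ball, extended by $u$ outside it. Choose a larger concentric ball
$B_R\Subset\Omega$ with $\sigma(\partial B_R)=0$.

On the shell $D=B_{R+\tau}\setminus\overline B_R$ we join $u$ to $u_i$ by
\ref{lemma:glue}, with $\zeta$ decreasing linearly from $1$ to $0$. In $B_R$ we
use $w$. The result is a competitor for $u_i$ in $B_{R+\tau}$. Since
$\int_D|u-u_i|^2\to0$,
\[
\E(u;B_R)\leq\liminf_i\E(u_i;B_{R+\tau})
\leq\E(w;B_R)+C\big(\E(u;D)+\sigma(\overline D)\big),
\]
with the further term $C_R\tau^{2\beta-1}$ under (B). Now let $\tau\to0$.
\end{proof}

\section{Blow-ups}

In this section we reduce the estimate of $Z_0(u)$ to the non-existence of
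certain homogeneous minimizers. The tools are a monotonicity formula of Weiss
type \cite{We} and Federer's dimension reduction \cite{Fe}.

\begin{defi}
A \emph{cone} of dimension $j\geq1$ is a minimizer $v\colon\R^j\to\R^m$ for
convention (A) such that $v(\lambda y)=\lambda^\beta v(y)$ for all $\lambda>0$.
It is \emph{regular} if $Z(v)=\{0\}$.
\end{defi}

A cone is non-zero almost everywhere, so cones of dimension $1$ are regular.

\begin{propo}\label{propo:blowup}
Let $u$ be a minimizer in dimension $n\geq2$ and let $x\in Z_0(u)$. Every
sequence $r_i\to0$ has a subsequence along which $u_{x,r_i}$ converges locally
uniformly to a cone.
\end{propo}
\begin{proof}
Write $u_r=u_{x,r}$. By \ref{propo:holder}, and because $u_r(0)=0$, the maps
$u_r$ are locally bounded in $C^{0,\beta}$ and have locally bounded energies.
By \ref{propo:compact} a subsequence converges to a minimizer $v$ on $\R^n$.

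The function
\[
\Phi(r)=\E(u_r;B_1)-\frac\beta2\int_{\partial B_1}|u_r|^2
\]
is bounded for small $r$ and locally absolutely continuous. For almost every $r$,
\[
r\Phi'(r)=-\gamma\E(u_r;B_1)+\int_{\partial B_1}\Big[\frac12|\nabla u_r|^2+W(u_r)
-\beta u_r\cdot(y\cdot\nabla u_r-\beta u_r)\Big].
\]
We have $\gamma>0$. Comparison with the $\beta$-homogeneous extension of the
trace of $u_r$ gives
\[
\gamma\E(u_r;B_1)\leq\int_{\partial B_1}\Big[\frac12|\nabla_Tu_r|^2
+\frac{\beta^2}2|u_r|^2+W(u_r)\Big],
\]
where $\nabla_T$ is the tangential gradient. Hence
$r\Phi'(r)\geq\frac12\int_{\partial B_1}|y\cdot\nabla u_r-\beta u_r|^2$.
In particular $\Phi$ has a finite limit at $0$, and for $0<a<b$
\[
\frac12\int_{B_b\setminus B_a}
\frac{|y\cdot\nabla u_r-\beta u_r|^2}{|y|^{n+2\beta}}\,dy
\leq\Phi(br)-\Phi(ar)\longrightarrow0 .
\]
By weak lower semicontinuity $v$ is $\beta$-homogeneous.

Under (B) we still have to show that $v$ is a minimizer for (A). Since
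$x\in Z_0(u)$, the characteristic functions of $Z(u_{r_i})$ tend to $0$ in
$L^1_{loc}$, hence almost everywhere along a subsequence. Fatou's lemma gives
$|v|^{-\alpha}\in L^1_{loc}$. So $v$ has the same energy for both conventions,
while the energy of a competitor can only be larger for (A).
\end{proof}

\begin{lemma}\label{lemma:split}
Let $v$ be a cone of dimension $j\geq2$ and let $x\in Z(v)\setminus\{0\}$. Every
limit of the maps $v_{x,r}$, $r\to0$, is constant in the direction of $x$. Its
restriction $v'$ to $x^\perp$ is a cone of dimension $j-1$.
\end{lemma}
\begin{proof}
By homogeneity
$v_{x,r}(y+sx)=(1+rs)^\beta v_{x,r}\big(y/(1+rs)\big)$, and the first claim
follows in the limit. Let $w$ be a competitor of finite energy for $v'$ in a
ball $B'\subset x^\perp$. We use $w$ on $B'\times(-L,L)$, and we join $w$ to
$v'$ by \ref{lemma:glue} on the two adjacent cylinders of length $1$. These two
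cylinders carry an energy independent of $L$. By minimality of the limit,
$2L\big(\E(v';B')-\E(w;B')\big)$ is bounded above as $L\to\infty$. Hence
$\E(v';B')\leq\E(w;B')$.
\end{proof}

\begin{propo}\label{propo:federer}
Let $S\subset\R^m$ be a linear subspace and $k\geq2$. Assume that there is no
regular cone of dimension less than $k$ with values in $S$. Let $u$ be a
minimizer in dimension $n\geq2$ with values in $S$. Then $Z_0(u)$ is empty if
$n<k$, it consists of isolated points of $Z(u)$ if $n=k$, and it has Hausdorff
dimension at most $n-k$ if $n\geq k$.
\end{propo}
\begin{proof}
Blow-ups have values in $S$, so we consider only cones with values in $S$. By
\ref{lemma:split} a cone of least dimension is regular. Thus there are no cones
of dimension less than $k$, and those of dimension $k$ are regular. The case
$n<k$ follows from \ref{propo:blowup}. If $n=k$ and zeros $x_i\neq x$ converge
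to $x\in Z_0(u)$, then the radii $r_i=|x_i-x|$ yield a cone with a zero on the
unit sphere. This is impossible.

For $n>k$ we use induction on $n$. Suppose that $\mathcal H^s(Z_0(u))>0$ for
some $s>n-k$. By the density theorem for the Hausdorff content
$\mathcal H^s_\infty$, at $\mathcal H^s$-almost every $x\in Z_0(u)$ there are
$r_i\to0$ and $c>0$ with
$\mathcal H^s_\infty(Z_0(u)\cap\overline B_{r_i}(x))\geq cr_i^s$. Let $v$ be a
cone obtained from these radii. By uniform convergence, every open set
containing $Z(v)\cap\overline B_1$ contains $Z(u_{x,r_i})\cap\overline B_1$ for
large $i$ in the subsequence. Hence $\mathcal H^s(Z(v))>0$.

We repeat the argument for $v$, at a zero different from the origin. By
\ref{lemma:split} we obtain a cone $v'$ of dimension $n-1$ with
$\mathcal H^s(Z(v')\times\R)>0$. By induction $Z(v')\times\R$ has dimension at
most $n-k$, a contradiction.
\end{proof}

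\section{Variations of cones}

It remains to exclude regular cones of low dimension. Dimension $1$ is the known
case of a collision--ejection orbit. For completeness we give the argument,
which is the simplest instance of the variation used in \cite{FT}.

\begin{lemma}\label{lemma:one}
There are no cones of dimension $1$.
\end{lemma}
\begin{proof}
Such a cone has the form $v(s)=|s|^\beta\xi_\pm$ for $\pm s\geq0$, with
$\xi_\pm\neq0$. Finiteness of the energy forces $\alpha<2$. Since $m\geq2$,
there is a unit vector $e$ with $e\cdot\xi_+=0$ and $e\cdot\xi_-\geq0$. Let
$0\leq\zeta\in C_c^\infty(\R)$ be equal to $1$ on $[-1,1]$. Passing from $v$ to
$v+\delta\zeta e$ changes the Dirichlet integral by $O(\delta)$. Since
$|v+\delta\zeta e|^2\geq|v|^2+\delta^2\zeta^2$, the potential does not increase
anywhere. By scaling, its integral over $(0,\delta^{1/\beta})$ decreases by at
least $c\,\delta^{1-\alpha/2}$, with $c>0$. For small $\delta>0$ this
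contradicts minimality.
\end{proof}

Now let $v=r^\beta\xi(\vartheta)$ be a regular cone of dimension $d+1\geq2$,
written in polar coordinates. The map $\xi\colon S^d\to\R^m\setminus\{0\}$ is
smooth. In the rest of this section gradients, Laplacians and integrals are
taken on $S^d$, unless stated otherwise. We set
\[
\rho=|\xi|,\qquad\omega=\xi/\rho,\qquad V=\rho^{-\alpha-2},\qquad
\mu=\beta(\beta+d-1),\qquad P=V+\mu,
\]
\[
H=\frac{(d-1)^2}4,\qquad\Lambda_d=H+\mu=\Big(\beta+\frac{d-1}2\Big)^2 .
\]
Equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:link}
\Delta\xi=-P\xi .
\end{equation}

\begin{lemma}\label{lemma:stab}
Let $\varepsilon=0$ if $v$ has values in a proper linear subspace of $\R^m$, and
$\varepsilon=(\alpha+2)/m$ otherwise. Then for every smooth $f\colon S^d\to\R$
\[
(1-\varepsilon)\int Vf^2\leq\int|\nabla f|^2+H\int f^2 .
\]
\end{lemma}
\begin{proof}
For a unit vector $e\in\R^m$ we have
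$D^2W(v)[e,e]=-r^{-2}V\big(1-(\alpha+2)(\omega\cdot e)^2\big)$. The second
variation of $\E$ in the direction $g(r)f(\vartheta)e$ is non-negative for all
$g\in C^\infty_c(0,\infty)$. The infimum of
$\int_0^\infty g'^2r^d\,dr\big/\int_0^\infty g^2r^{d-2}dr$ is the Hardy constant
$H$. Therefore
\[
\int V\big(1-(\alpha+2)(\omega\cdot e)^2\big)f^2\leq\int|\nabla f|^2+H\int f^2 .
\]
In the first case we take $e$ orthogonal to the image of $v$. In the second we
average over $e\in S^{m-1}$, where $(\omega\cdot e)^2$ has mean $1/m$.
\end{proof}

\begin{lemma}\label{lemma:two}
A regular cone of dimension $2$ can exist only if $m=2$ and its image spans
$\R^2$.
\end{lemma}
\begin{proof}
For $d=1$, \eqref{eq:link} is a linear ordinary differential equation with a
scalar coefficient. So $\xi$ stays in the span of its value and its derivative
at one point. If this span is not $\R^m$, then \ref{lemma:stab} with $f=1$ gives
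$\int V\leq0$, which is false.
\end{proof}

The next proposition is the central estimate of the paper.

\begin{propo}\label{propo:key}
Let $d\geq2$ and $\Lambda_d<d$. There is no regular cone of dimension $d+1$ with
values in a proper linear subspace of $\R^m$. There is no regular cone of
dimension $d+1$ at all if
\begin{equation}\label{eq:m}
m\geq\max\Big\{\alpha^2,\ \frac{2(\alpha+2)}{1-\Lambda_d/d}\Big\}.
\end{equation}
\end{propo}
\begin{proof}
Suppose that such a cone exists. Write $\Lambda=\Lambda_d$ and
$t=1-\varepsilon$, with $\varepsilon$ as in \ref{lemma:stab}. In both cases
\begin{equation}\label{eq:eps}
2\varepsilon\leq1-\Lambda/d,\qquad t\geq1/2,\qquad\varepsilon\alpha^2\leq\alpha+2 .
\end{equation}
In terms of $P$, lemma \ref{lemma:stab} reads
\begin{equation}\label{eq:stab}
t\int Pf^2\leq\int|\nabla f|^2+(H+t\mu)\int f^2,
\end{equation}
and $H+t\mu\leq\Lambda$. Let $\bar\xi$ be the mean of $\xi$, let
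$\eta=\xi-\bar\xi$, and put
\[
X=\int|\nabla\xi|^2,\qquad Y=\int|\Delta\xi|^2,\qquad
M=\int|\eta|^2,\qquad N=\int V|\nabla\rho|^2 .
\]

\emph{Integral identities.} By \eqref{eq:link} we have $X=\int P\rho^2>0$,
$Y=\int P^2\rho^2$ and $\int P\xi=0$. The last equality gives
\begin{equation}\label{eq:i1}
\int P|\eta|^2=X+|\bar\xi|^2\int P\geq X .
\end{equation}
Next, $Y=\int\nabla\xi\cdot\nabla(P\xi)
=\int P|\nabla\xi|^2+\int\rho\,\nabla\rho\cdot\nabla V$. Since
$\rho\nabla V=-(\alpha+2)V\nabla\rho$, this means that
\begin{equation}\label{eq:i2}
\int P|\nabla\xi|^2=Y+(\alpha+2)N .
\end{equation}
Poincar\'e's inequality and Bochner's formula on $S^d$ give
\begin{equation}\label{eq:i3}
M\leq X/d,\qquad\int|\nabla^2\xi|^2=Y-(d-1)X .
\end{equation}

\emph{First test.} For each component $\eta^l$ of $\eta$ consider the map
\[
F^l(\vartheta)=\nabla\eta^l(\vartheta)+\eta^l(\vartheta)\,\vartheta\in\R^{d+1}.
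\]
It is the Euclidean gradient of the function $r\,\eta^l(\vartheta)$. The two
summands are orthogonal, so $\sum_l|F^l|^2=|\nabla\xi|^2+|\eta|^2$. If $w$ is
tangent to $S^d$, the derivative of $\nabla\eta^l$ along $w$, computed in
$\R^{d+1}$, is $\nabla^2\eta^l(w)-(\partial_w\eta^l)\vartheta$. Hence
$\partial_wF^l=\nabla^2\eta^l(w)+\eta^lw$, and by \eqref{eq:i3}
\[
\sum_l\int|\nabla F^l|^2
=\int\big[|\nabla^2\xi|^2+2\eta\cdot\Delta\eta+d|\eta|^2\big]
=Y-(d+1)X+dM\leq Y-dX .
\]
We apply \eqref{eq:stab} to every coordinate of every $F^l$ and add the results.
With \eqref{eq:i1}, \eqref{eq:i2} and \eqref{eq:i3} we obtain
\[
t\big(Y+(\alpha+2)N+X\big)\leq Y-dX+\Lambda\Big(1+\frac1d\Big)X,
\]
that is,
\begin{equation}\label{eq:first}
t(\alpha+2)N+(d+1)\Big(1-\frac\Lambda d\Big)X\leq\varepsilon(X+Y).
\end{equation}
For $\varepsilon=0$ this is already a contradiction.

\emph{Second test.} To bound $Y$ we use \eqref{eq:stab} with
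$f=\rho^{-\alpha/2}$. Here $f^2=V\rho^2$, so $\int f^2\leq X$ and
$Y=\int Pf^2+\mu X$. Also $\int|\nabla f|^2=\alpha^2N/4$. Thus
\[
Y\leq\frac{\alpha^2}{4t}N+\Big(\frac Ht+2\mu\Big)X
\leq\frac{\alpha^2}2N+2\Lambda X .
\]
We insert this in \eqref{eq:first}. By \eqref{eq:eps} we have
$\varepsilon\alpha^2/2\leq t(\alpha+2)$, so the terms in $N$ can be dropped.
Dividing by $X$ we get, for $\varepsilon>0$,
\[
(d+1)\Big(1-\frac\Lambda d\Big)\leq\varepsilon(1+2\Lambda)<2\varepsilon(d+1).
\]
This contradicts \eqref{eq:eps}.
\end{proof}

\begin{remark}
Averaging the second variation over the directions of the target, and then
testing with first derivatives of the solution, is the scheme of Schoen and
Uhlenbeck \cite{SU}. The sharpness of \ref{propo:key} comes from the form of the
maps $F^l$. They are constant when $\xi$ is linear, which is the case of example
\ref{ex:radial}.
\end{remark}

\section{The main theorem}

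We can now collect the previous results. The quotient
\[
\frac{\Lambda_d}d=\Big(\frac{\sqrt d}2+\frac{\beta-1/2}{\sqrt d}\Big)^2
\]
is increasing for $d\geq1$. By \eqref{eq:nu}, for integers $d\geq1$ it is less
than $1$ exactly when $d+1<\nu(\alpha)$.

\begin{defi}
If $\nu(\alpha)=3$, let $m(\alpha)=3$. Otherwise let $m(\alpha)$ be the right
hand side of \eqref{eq:m} for $d=\nu(\alpha)-2$.
\end{defi}

For example, if $\alpha=1$ then $\nu=5$, $\Lambda_3=25/9$ and $m(1)=81$.

\begin{theo}\label{mt}
Let $n,m\geq2$ and $0<\alpha<m$. Let $u\colon\Omega\subset\R^n\to\R^m$ be a
minimizer for convention {\rm(A)} or {\rm(B)}. Assume one of the following:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(i)] $k=2$;
\item[\rm(ii)] $k=3$ and $m\geq3$;
\item[\rm(iii)] $k=\nu(\alpha)$ and $m\geq m(\alpha)$;
\item[\rm(iv)] $k=\nu(\alpha)$ and $u$ has values in a proper linear subspace of
$\R^m$.
\end{enumerate}
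Then $Z_0(u)$ is empty if $n<k$, it consists of isolated zeros if $n=k$, and it
has Hausdorff dimension at most $n-k$ if $n\geq k$. In particular, under
{\rm(A)} and for $n<k$, the map $u$ is a smooth nowhere vanishing solution of
\eqref{eq:EL}.
\end{theo}
\begin{proof}
Let $S=\R^m$ in the first three cases, and let $S$ be the given subspace in the
fourth. By \ref{propo:federer} it is enough to exclude regular cones of
dimension $j<k$ with values in $S$. Lemma \ref{lemma:one} does this for $j=1$.
In cases (ii)--(iv), lemma \ref{lemma:two} does it for $j=2$; note that
$m(\alpha)\geq3$.

Finally let $3\leq j<\nu(\alpha)$ and $d=j-1$, so that $\Lambda_d<d$. In case
(iv) the first statement of \ref{propo:key} applies. In case (iii) the
monotonicity of $\Lambda_d/d$ shows that \eqref{eq:m} holds, and the second
statement applies.
\end{proof}

\section{Examples}

In this section we use convention (A) and discuss the optimality of theorem
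\ref{mt}. If $v$ is a cone of dimension $j\leq n$, then by Fubini's theorem
$(x,y)\mapsto v(x)$ is a minimizer on $\R^j\times\R^{n-j}$. It vanishes on a
subspace of dimension $n-j$. So it suffices to exhibit cones.

\begin{example}[Zeros forced by the degree]\label{ex:degree}
There is always a cone of dimension $m$. Let $n=m$. Since $\alpha<m$, the map
$\lambda x$ has finite energy on $B_1$ for each $\lambda>0$. The direct method
gives a minimizer $u_\lambda$ with the same trace, and
\[
\frac12\int_{B_1}|\nabla(u_\lambda-\lambda x)|^2\leq\int_{B_1}W(\lambda x)
\longrightarrow0\qquad(\lambda\to\infty).
\]
By \ref{propo:holder} the maps $u_\lambda/\lambda$ are equicontinuous on
$\overline B_{1/2}$ for $\lambda\geq1$. Hence they converge uniformly there to
the identity. For large $\lambda$ the Brouwer degree forces $u_\lambda$ to
vanish in $B_{1/2}$, and \ref{propo:blowup} yields a cone. Thus (i) is optimal
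for $m=2$ and (ii) is optimal for $m=3$.
\end{example}

\begin{example}[The radial cone]\label{ex:radial}
There is a cone of dimension $n=\nu(\alpha)$ for every $m\geq n$. Let $d=n-1$
and $\kappa=d-\mu=(1-\beta)(d+\beta)>0$. Define
\[
v(x)=\kappa^{-1/(\alpha+2)}\,|x|^{\beta-1}(x,0)\in\R^n\times\R^{m-n}.
\]
Then $|v|^{-\alpha-2}=\kappa|x|^{-2}$ and $\Delta v=-\kappa|x|^{-2}v$. Since
$n\geq3$, Hardy's inequality shows that this equation can be tested with any
$\varphi\in H^1_0(B;\R^m)$, where $B$ is a ball. By convexity of
$s\mapsto s^{-\alpha/2}$,
\[
W(v+\varphi)-W(v)\geq-\frac\kappa{2|x|^2}\big(2v\cdot\varphi+|\varphi|^2\big).
\]
Therefore
\[
\E(v+\varphi;B)-\E(v;B)\geq
\frac12\int_B\Big[|\nabla\varphi|^2-\frac\kappa{|x|^2}|\varphi|^2\Big].
\]
By the definition of $\nu(\alpha)$ we have $\Lambda_d\geq d$, which is the same
as $\kappa\leq(n-2)^2/4$. So the last integral is non-negative by Hardy's
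inequality, and $v$ is a minimizer. It is the counterpart of the equator map of
J\"ager and Kaul \cite{JK}. Thus (iii) is optimal, and so is (iv) when
$m>\nu(\alpha)$.
\end{example}

\begin{remark}
Let $n^*(\alpha,m)$ be the least dimension in which a minimizer for (A) can
vanish. We have proved that
\[
\min\{m,3\}\leq n^*(\alpha,m)\leq\min\{m,\nu(\alpha)\}.
\]
The second inequality is an equality if $m\leq3$ or $m\geq m(\alpha)$. In
particular it is an equality for every $m$ when $\alpha\leq(8\sqrt2-10)/7$.
Whether it is always an equality remains open.
\end{remark}

\end{document}
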